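\documentclass[10pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{fullpage}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\CP}{\mathbf{CP}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\defterm}[1]{\textbf{\emph{#1}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\begin{document}
\title{Supersymmetric twists and the Leibniz rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Safronov and Williams that the deformation from the B twist to the A twist of K\"ahler supersymmetric mechanics is a Batalin--Vilkovisky quantization. The symbol of the deformation is found by applying the Leibniz rule twice, and the supersymmetry relations by a single conjugation. We also correct the placement of an auxiliary one-form in the statement.
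\end{abstract}
\maketitle

\section*{Introduction}

\subsection*{Twists and BV quantization}

The states of supersymmetric mechanics are differential forms on the target \cite{Wit82}. For a K\"ahler target with a closed $(1,0)$-form $\beta$, the supersymmetry algebra contains the square-zero operators
\[Q_\hbar=\dbar+\beta\wedge(-)+\hbar\bigl(\partial+\overline{\beta}\wedge(-)\bigr).\]
Safronov and Williams \cite[Theorem 2.22]{SW} showed that $Q_\hbar$ is a Batalin--Vilkovisky (BV) quantization of the space of forms, regarded as a module over Dolbeault polyvector fields. Their statement also allows a flat line bundle and a second one-form $a$. (We cite the arXiv version of July 2021 throughout.) For a Calabi--Yau target and exact $\beta$, the corresponding dg BV algebra appears in \cite[Section 4.3.6]{KKP}.

The deduction in \cite{SW} is brief because it rests on two inputs.
\begin{itemize}
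\item \textbf{The symbol of $\partial$ is the Schouten bracket}. For this \cite{SW} refers to \cite{Wit90}. One known proof passes by an odd Fourier transform from forms to semidensities, identifies the de Rham differential with the odd Laplacian, and computes the symbol of the latter \cite{Wit90,Khu04}; a recent account is \cite[Section 2]{Sev26}. Another starts from the Cartan formulas for vector fields and proceeds by induction on degrees, as in \cite[Proposition 4.2]{LR}. See \cite[Section 2.3]{KS04} for the history and \cite{FM09} for the Dolbeault version.

\item \textbf{The $\cN=4$ algebra acts on forms}. In \cite{SW} the action comes from Rothstein's description of the phase space, a calculation of Poisson brackets involving the curvature (written out for $\cN=2$ and omitted for $\cN=4$), and geometric quantization. The usual alternative is to introduce adjoint operators and prove the K\"ahler identities, here in the twisted form of \cite[Section 2]{Sim92}.
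\end{itemize}

\subsection*{One formula in two charts}

We obtain both inputs from the formula $\dd=\sum_k \dd x^k\,\partial/\partial x^k$.
\begin{itemize}
\item In a \emph{holomorphic chart}, the commutator of either factor with a polyvector field is again a polyvector field. Two applications of the Leibniz rule then give the Schouten bracket, in all degrees at once.

\item In a \emph{Darboux chart}, the dual Lefschetz operator $\Lambda$ commutes with the second factor. It follows that the conjugate of $Q_\hbar$ by $e^{-\im t\Lambda}$ is affine in $t$. This conjugate squares to zero, and the coefficients of its square are the $\cN=4$ relations.
\end{itemize}
Thus the proof needs no semidensities, Fourier transform or Cartan calculus, and no curvature, adjoints or K\"ahler identities. The only theorem it quotes is that of Darboux: a symplectic form has constant coefficients in suitable local coordinates.

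The identities we meet are classical, and our contribution is the shorter route to the theorem. The first calculation is the one usually made for the odd Laplacian; we observe that it can be made directly on forms, so that the preceding steps of the Fourier proof can be dropped. The vanishing of $[\Lambda,[\Lambda,\dd]]$ goes back to the work of Koszul \cite{Kos85} and Brylinski \cite{Bry88} on Poisson manifolds, and exponentiating it is a device from \cite{ST,FM12,DSV15}. The interpretation of $\Lambda$ as an $R$-symmetry can be found in \cite{FKS97}.

For $a\neq0$ the statement in \cite{SW} needs a small correction. The operator printed there has all the asserted properties, but the B twist is not a dg module for the printed differential on polyvector fields (Example \ref{ex:counter}). One may change either of the two differentials, and Theorem \ref{thm:main} proves both versions.

\subsection*{Organization of the paper}

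Section \ref{sect:BV} contains the definition of BV quantization and the symbol calculation, which is valid on any complex manifold. In Section \ref{sect:SUSY} we add a K\"ahler form, construct the supersymmetry action and deduce the theorem.

\section{Batalin--Vilkovisky quantization}
\label{sect:BV}

We work over $\CC$. Commutators are graded, so the Leibniz rule reads
\begin{equation}\label{eq:Leibniz}
[XY,Z]=X[Y,Z]+(-1)^{|Y||Z|}[X,Z]Y.
\end{equation}

\subsection{BV operators}

Let $A$ be a graded commutative algebra with a Poisson bracket of degree $1$, and let $\cH$ be a graded $A$-module. An operator $\Delta$ on $\cH$ has \defterm{order $2$ with symbol the Poisson bracket} if
\[[[\Delta,u],v]=\{u,v\}\qquad\text{for all }u,v\in A.\]
The right-hand side lies in $A$, so this identity includes the vanishing of all triple commutators with elements of $A$.

We need \cite[Definition 1.7]{SW} only for operators without higher powers of $\hbar$, where it takes the following form.

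\begin{defn}\label{def:BV}
Suppose that $(A,\dd_A)$ is a dg Poisson algebra and $(\cH,\dd_\cH)$ is a dg module over it. A degree $1$ operator $\dd_\cH+\hbar\Delta$ on $\cH[\![\hbar]\!]$ is a \defterm{BV quantization} of $\cH$ if it squares to zero and $\Delta$ has order $2$ with symbol the Poisson bracket.
\end{defn}

\subsection{Forms and polyvector fields}

Let $M$ be a complex manifold and $(L,\nabla)$ a flat line bundle on it. Put
\[\cH=\Omega^\bullet(M;L),\qquad A=\Gamma\bigl(M,\Sym(\Omega^{0,1}_M[-1])\otimes\Sym(\T^{1,0}_M[1])\bigr),\]
and write $\nabla=\partial+\dbar$ on $\cH$. A form will also denote the operator of exterior multiplication by it. The graded commutative algebra $A$ acts on $\cH$, with $(0,1)$-forms acting by multiplication and $(1,0)$ vector fields by contraction.

In a holomorphic chart $A$ is generated over smooth functions by the odd elements $\dd\bar z^j$ and $\xi_j$, where $\xi_j$ are the coordinate vector fields. For $u\in A$ we abbreviate $u_j=\partial u/\partial z^j$ and $u^j=\partial u/\partial\xi_j$ (a left derivative), and we sum over repeated indices. Contraction with a one-form $\eta$, where $\eta^{1,0}=\eta_j\dd z^j$, and the \defterm{Schouten bracket} are given by
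\begin{equation}\label{eq:Schouten}
\iota_\eta u=\eta_ju^j,\qquad \{u,v\}=u^jv_j+(-1)^{|u|}u_jv^j.
\end{equation}
With these signs the bracket extends the Lie bracket of vector fields and is graded symmetric, as a symbol must be.

\subsection{The symbol}

Let $b,c$ be complex one-forms annihilated by both $\partial$ and $\dbar$. Define
\begin{equation}\label{eq:D}
D^-=\dbar+b,\qquad D^+=\partial+c\quad\text{on }\cH,\qquad\qquad \dd_A=\dbar+\iota_b\quad\text{on }A.
\end{equation}

\begin{prop}\label{prop:BV}
For all $u,v\in A$ we have
\[(D^-+\hbar D^+)^2=0,\qquad [D^-,u]=\dd_Au,\qquad [[D^+,u],v]=\{u,v\}.\]
Hence $(\cH,D^-)$ is a dg module over $(A,\dd_A)$, and $D^-+\hbar D^+$ is a BV quantization of it.
\end{prop}
\begin{proof}
The operators $\partial,\dbar,b,c$ square to zero and anticommute, which gives the first identity.

The other two are local. Choose a holomorphic chart and a flat frame of $L$. Then $\partial=\dd z^j\partial_j$ and $\dbar=\dd\bar z^j\dbar_j$, where $\partial_j$ and $\dbar_j$ differentiate the coefficients of a form. We have
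\[[\partial_j,u]=u_j,\qquad [\dd z^j,u]=u^j,\qquad [\dbar_j,u]=\partial u/\partial\bar z^j,\qquad [\dd\bar z^j,u]=0,\]
since in each equation both sides are derivations in $u$ which agree on functions, on $\dd\bar z^k$ and on $\xi_k$. Therefore $[\dbar,u]=\dbar u$, and $[\eta,u]=\iota_\eta u\in A$ for every one-form $\eta$. This proves the second identity and shows that $[[c,u],v]=0$. Finally, we apply \eqref{eq:Leibniz} twice and use the graded commutativity of $A$:
\[[[\partial,u],v]=[u^j\partial_j+\dd z^j u_j,\,v]=u^jv_j+(-1)^{|u||v|}v^ju_j=u^jv_j+(-1)^{|u|}u_jv^j.\qedhere\]
\end{proof}

\begin{remark}
The proof does not use the standard fact that $A$ is a dg Poisson algebra, and indeed recovers it. The action of $A$ is faithful in every chart, as one sees by acting on $\dd z^1\wedge\dots\wedge\dd z^n$ with $n=\dim_\CC M$. So the biderivation in \eqref{eq:Schouten} is independent of the chart, and $\dd_A^2=0$. Commuting the third identity with $D^-$ gives $\dd_A\{u,v\}=-\{\dd_Au,v\}-(-1)^{|u|}\{u,\dd_Av\}$. Commuting it with $D^+$ and then with a third element of $A$ gives the Jacobi identity.
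\end{remark}

\section{Supersymmetric mechanics}
\label{sect:SUSY}

\subsection{The supersymmetry algebra}

We follow the conventions of \cite[Section 2.1]{SW}.

\begin{defn}
The complex \defterm{1d $\cN=4$ supertranslation algebra} is spanned by odd elements $Q_1^\pm,Q_2^\pm$ and an even element $H$. Its only nonzero brackets are $[Q_1^+,Q_1^-]=-[Q_2^+,Q_2^-]=\frac12H$.
\end{defn}

In the basis $D^\pm=Q_1^\pm+Q_2^\pm$, $S^\pm=Q_1^\pm-Q_2^\pm$ the only nonzero brackets are
\begin{equation}\label{eq:N4}
[D^+,S^-]=[D^-,S^+]=H.
\end{equation}
The algebra is graded by placing $D^\pm$, $H$, $S^\pm$ in degrees $1$, $0$, $-1$; this is the $R$-symmetry grading used for twisting. We use the same letter for an element and for the operator representing it.

\begin{defn}
Let $Q_\hbar=Q_1^-+Q_2^-+\hbar(Q_1^++Q_2^+)$ for $\hbar\in\CP^1$, with $Q_\infty=Q_1^++Q_2^+$. A graded representation equipped with the differential $Q_\hbar$ is called its \defterm{B twist} if $\hbar=0$ and its \defterm{A twist} if $\hbar=1$.
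\end{defn}

\subsection{K\"ahler case}

Suppose that $M$ has a K\"ahler form $\omega$. Let $\Lambda$ be the operator on $\cH$ of contraction with the inverse bivector, normalized by $\Lambda\omega=\dim_\CC M$. It has bidegree $(-1,-1)$, so it is nilpotent.

\begin{lm}\label{lm:Darboux}
The operators $D^\pm$ of \eqref{eq:D} satisfy $[\Lambda,[\Lambda,D^\pm]]=0$.
\end{lm}
\begin{proof}
For a one-form $\eta$ the operator $[\Lambda,\eta]$ is contraction with a vector field, so $[\Lambda,[\Lambda,\eta]]=0$. In Darboux coordinates $x^k$ and a flat frame of $L$, the operator $\Lambda$ has constant coefficients. Hence
\[[\Lambda,[\Lambda,\nabla]]=[\Lambda,[\Lambda,\dd x^k]]\,\frac{\partial}{\partial x^k}=0.\]
The contributions of $\partial$ and $\dbar$ have different bidegrees, so each of them vanishes.
\end{proof}

\begin{prop}\label{prop:action}
The operators $D^\pm$, $S^\pm=\pm\im[\Lambda,D^\pm]$ and $H=[D^+,S^-]$ make $\cH$, graded by form degree, a graded representation of the 1d $\cN=4$ supertranslation algebra.
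\end{prop}
\begin{proof}
By Lemma \ref{lm:Darboux},
\[e^{-\im t\Lambda}(D^-+\hbar D^+)e^{\im t\Lambda}=D^-+\hbar D^++tS^--t\hbar S^+.\]
The left-hand side squares to zero for all $t,\hbar\in\CC$. The products of two of the monomials $1,\hbar,t,t\hbar$ are distinct, except that $1\cdot t\hbar=\hbar\cdot t$. Comparing coefficients in the square of the right-hand side, we find that $[D^+,S^-]=[D^-,S^+]$ and that all other brackets among the four odd operators vanish. An odd square-zero operator commutes with its bracket with any operator, so the two expressions for $H$ show that $H$ commutes with all four. These are the relations \eqref{eq:N4}.
\end{proof}

\subsection{The family of twists}

Supersymmetric mechanics in the sense of \cite{SW} depends on the following data:
\begin{itemize}
\item A K\"ahler manifold $M$ with a flat line bundle $L$.
\item Real one-forms $\alpha$ and $a$ such that $\beta=\alpha^{1,0}$ and $a^{1,0}$ are closed.
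\end{itemize}
Its space of states is $\cH$. The supercharges $Q_1^\pm+Q_2^\pm$ are specified in \cite[Section 2.5]{SW} to be the operators \eqref{eq:D} with
\begin{equation}\tag{I}\label{eq:I}
b=\beta+\im a^{1,0},\qquad c=\overline\beta+\im a^{0,1}.
\end{equation}
Here $\im a$ is added to $\alpha$. If it is added to the connection on $L$ instead, one gets
\begin{equation}\tag{II}\label{eq:II}
b=\beta+\im a^{0,1},\qquad c=\overline\beta+\im a^{1,0}.
\end{equation}

\begin{thm}\label{thm:main}
In both cases these supercharges are part of an action of the 1d $\cN=4$ supertranslation algebra on $\cH$, and the family $Q_\hbar$ has the following properties.
\begin{itemize}
\item The B twist is $(\Omega^\bullet(M;L),\ \dbar+b\wedge(-))$.
\item The A twist is $(\Omega^\bullet(M;L),\ \nabla+(\alpha+\im a)\wedge(-))$.
\item Give $A$ the Schouten bracket and the differential $\dbar+\iota_{\beta+\im a^{1,0}}$ in case \eqref{eq:I}, or $\dbar+\iota_\beta$ in case \eqref{eq:II}. Then the B twist is a dg $A$-module and $Q_\hbar$ is a BV quantization of it.
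\end{itemize}
\end{thm}
\begin{proof}
The forms $\beta$, $a^{1,0}$ and their conjugates are closed and of pure type, so $\partial$ and $\dbar$ annihilate $b$ and $c$. Proposition \ref{prop:action} gives the action, and $Q_\hbar=\dbar+b+\hbar(\partial+c)$. Since $b+c=\alpha+\im a$, setting $\hbar=0$ and $\hbar=1$ gives the two twists. The last item is Proposition \ref{prop:BV}, because $\iota_b$ depends only on $b^{1,0}$.
\end{proof}

For $a=0$ the two cases coincide with each other and with \cite[Theorem 2.22]{SW}, where the Koszul differential $\iota_\beta$ is written $\beta\wedge(-)$. For general $a$, that statement pairs the operators \eqref{eq:I} with the differential $\dbar+\iota_\beta$ on $A$. The conditions which Definition \ref{def:BV} imposes on $Q_\hbar$ do not involve $\dd_A$, so case \eqref{eq:I} proves all of them as printed. What fails for $a\neq0$ is the premise that $\cH$ is a dg module, since $[D^-,\xi_j]=\beta_j+\im a_j$ whereas $(\dbar+\iota_\beta)\xi_j=\beta_j$. In general no other module structure can repair this.

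\begin{example}\label{ex:counter}
Take $M=\CC$, the trivial bundle $L$, $\beta=\dd z$ and $a=\im(\dd z-\dd\bar z)$. In case \eqref{eq:I} we have $b=0$, so the constant function $1$ is a nonzero cohomology class of the B twist. On the other hand, $(\dbar+\iota_\beta)\xi=1$ in $A$, so $\xi$ is a contracting homotopy for every unital dg module over $(A,\dbar+\iota_\beta)$.
\end{example}

\begin{remark}
The three items of Theorem \ref{thm:main} involve only $D^\pm$, so they hold for every action extending these two operators. For comparison with the phase space, put $\theta=\vartheta_1+\vartheta_2$ in \cite[Proposition 2.18]{SW}. The Hamiltonians of $D^-$ and $D^+$ become $\langle\mathsf{p}^{0,1}+\beta,\theta\rangle$ and $\langle\mathsf{p}^{1,0}+\overline\beta,\theta\rangle$. Replace $\theta^k$ by $\dd x^k$ and $\mathsf{p}_k$ by $\nabla^{\mathrm{LC}}_k+\im a_k$, where $\nabla^{\mathrm{LC}}$ is the Levi-Civita connection coupled to $L$. As this connection is torsion-free and preserves types, the resulting operators are those of case \eqref{eq:II}.
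\end{remark}

\end{document}
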